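\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\K{\mathbb K}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mean}[1]{\big\langle #1\big\rangle}

\begin{document}

\title[]{Sharp degree bounds for right factors\\ of linear differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two bounds for the degrees of the monic right factors of a linear differential operator with polynomial coefficients. The first is expressed in terms of the local data of the operator. It divides the main terms of a bound of Bostan, Rivoal and Salvy by the order of the factor, and it is attained. The second concerns operators of order~$m$, degree~$q$ and height~$H$ over a number field. It has the form $c(m,q)H^{81(m+q)}$, with $c(m,q)$ explicit and independent of the field. In earlier bounds the exponent of~$H$ was at least exponential in~$m$. An example shows that this exponent cannot be less than $m+1$.
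\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\em Context}
Write $\partial_z=\frac{d}{dz}$ and let
\[
L=\sum_{j=0}^m p_j(z)\partial_z^j\in\C[z][\partial_z],\qquad p_m\ne0,
\]
be an operator of order $m\ge2$ and degree $q:=\max_j\deg p_j$. Suppose that $L=NM$ in $\C(z)[\partial_z]$, where $M$ is monic of order $r\ge1$. If $B$ is the least common denominator of the coefficients of $M$, the \emph{degree} $\deg_z(M)$ is the largest degree of a coefficient of $BM$. Algorithms that factor $L$, or that find the minimal equation of one of its solutions, need an upper bound for this degree.

Grigoriev~\cite{Gr90} gave an asymptotic bound. An explicit one is due to Bostan, Rivoal and Salvy~\cite[Theorem~1]{BRS21}:
\begin{equation}\label{eq:BRS}
\deg_z(M)\le r^2(\cS+1)\cE+r(\cN+1)\cS+r\cN+\frac12r^2(r-1)\big((\cS+1)(\cN+1)-2\big).
\end{equation}
The parameters, whose definitions are recalled in \S\ref{ssec:local}, are the following:
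\begin{itemize}
\item $\cS$ counts the finite singularities of $L$ that are not apparent;
\item $\cE$ is the maximal modulus of a generalized exponent of $L$ at these $\cS$ points and at $\infty$;
\item $\cN$ is the maximal slope of $L$ at these points and at $\infty$.
\end{itemize}
When $L$ is defined over a number field, they combine \eqref{eq:BRS} with an estimate of Bertrand, Chirskii and Yebbou~\cite{BCY04} for the exponents. This gives a bound in terms of the height of $L$ which is triply exponential in $m$. We improve both steps.

\medskip
\paragraph{\em Main results}
The first result is the optimal form of \eqref{eq:BRS}.

\begin{theorem}\label{theo:1}
Every monic right factor $M$ of order $r$ of $L\in\C[z][\partial_z]$ satisfies
\begin{multline}\label{eq:main}
\deg_z(M)\le r(\cS+1)\cE+r(\cN+1)\cS+r\max(\cN-1,0)\\
+\frac12r(r-1)\big((\cS+1)(\cN+1)-2\big).
\end{multline}
\end{theorem}

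The first and last terms of \eqref{eq:BRS}, whose sum is non-negative, are thus divided by~$r$.

Assume now that $L$ has coefficients in a number field $\K\subset\C$ of degree $\kappa$. Let $H$ be the absolute Weil height of the projective point formed by the coefficients of all the $p_j$. If these are algebraic integers, $H$ is at most the largest modulus of their conjugates. Let $E(L)\ge\cE$ be the maximal modulus of a generalized exponent of $L$ at $\infty$ and at the roots of $p_m$. Finally, let $\iota$ be the irregularity of $L$ at $\infty$, that is, the sum of its slopes there. One has $\iota\le m+q$, and $\iota=0$ if $L$ is Fuchsian.

\begin{theorem}\label{theo:2}
Put $H_*:=(m+q)^{11(m+q)}H$ and $\eta:=27\iota+54q+1$.
\begin{itemize}
\item[(i)] As $\varphi$ runs through the embeddings of $\K$ into $\C$, we have
\[
\prod_\varphi\max\big(1,E(L^\varphi)\big)^{1/\kappa}\le H_*^{\eta}.
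\]
In particular, $E(L)\le H_*^{\kappa\eta}$.
\item[(ii)] Every monic right factor $M\in\C(z)[\partial_z]$ of $L$ satisfies
\[
\deg_z(M)\le H_*^{\eta+1}\le\big((m+q)^{11(m+q)}H\big)^{81(m+q)}.
\]
\end{itemize}
\end{theorem}

No assumption is made on the singularities of $L$, and the bound in (ii) does not involve~$\kappa$.

\medskip
\paragraph{\em Asymptotic comparisons}
We quote the earlier estimates in the form given in~\cite{BRS21}. The explicit bound of~\cite{BCY04} is
\[
E(L)\le2^{(36(q+1)m\kappa)^{9(q+1)^2m^{3m}}}H^{(5\kappa(q+1)m)^{9(q+1)^2m^{3m}}}.
\]
Grigoriev's asymptotic bound is $E(L)\le H^{\mathcal P(\kappa qm)^m}$ for some polynomial $\mathcal P$. The problem of closing the gap between the two is raised in~\cite{BRS21}. Theorem~\ref{theo:2} goes below both: the exponent of $H$ is $O(\kappa(m+q))$.

Two special cases are singled out in~\cite{BRS21}. For Fuchsian operators the known bound was $H^{\mathcal P(\kappa qm)}$, and it is asked there whether this is optimal as $m\to\infty$. In this case our exponent of $H$ is $\kappa(54q+1)$, which does not depend on $m$. The other case comes from $E$-functions: $0$ is regular singular, the slopes at $\infty$ are $0$ or $1$, and all other singularities are apparent. Our proof then gives $\deg_z(M)\le H_*^{27m+3}$; see the end of \S\ref{ssec:end}.

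\medskip
\paragraph{\em Optimality of the bounds}
In~\cite{BRS21}, sharpness is shown for a family with $r=1$, $\cS=0$ and $\cN=1$. The following examples cover factors of every order, and also the dependence on the height.

\begin{theorem}\label{theo:3}
\begin{itemize}
\item[(i)] Let $r\ge1$, $\cS\ge0$, $\cN\ge0$ and $\cE\ge r$ be integers, with $\cS+\cN\ge1$. Some operator of order $r+1$ with these parameters has a monic right factor of order $r$ for which \eqref{eq:main} is an equality.
\item[(ii)] For all integers $m\ge2$ and $H\ge1$, the operator $L=H\partial_z^m-z\partial_z+Hz$, of degree $1$ and height $H$, satisfies $E(L)\ge H^{m+1}$ and has a monic right factor of degree at least $H^{m+1}/(m-1)$.
\item[(iii)] For all integers $m\ge2$, $q\ge1$ and $H\ge1$, the operator $L=(z-H)\partial_z^m-Hz^q\partial_z^{m-1}$, of degree $q$ and height $H$, satisfies $E(L)\ge H^{q+1}$.
\end{itemize}
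\end{theorem}

Consider operators of order $m$ and degree at most $q$, with $q\ge1$. By (ii) and (iii), the exponent $O(m+q)$ of $H$ in Theorem~\ref{theo:2}(i) is optimal up to an absolute constant factor, for all $m$ and $q$. By (ii), the same holds for the degree bound whenever $q\le m$.

Two questions remain open. When $q$ is much larger than $m$, we do not know whether the exponent of $H$ in the \emph{degree} bound has to grow with $q$. Also, we do not claim that the factor $(m+q)^{11(m+q)}$ is optimal. It only affects the constants once $H\ge(m+q)^{m+q}$.

\medskip
\paragraph{\em Minimal differential equations}
The algorithm of Adamczewski and Rivoal~\cite{AR18} finds the minimal equation of a solution $f\in\K[[z]]$ of $L$. It uses a degree bound and a multiplicity estimate. As recalled in~\cite{BRS21}, it follows from~\cite{BCY04} that a non-zero series $\sum_{j\le r}P_jf^{(j)}$, with $P_j\in\K[z]$ of degree at most $n$, vanishes at $0$ to order at most
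\[
r(n+1)+2(q+1)^2m^3+2(q+1)m^2(E(L)+1).
\]
The order of vanishing is invariant under conjugation, so $E(L)$ may be replaced here by $H_*^\eta$. The number of Taylor coefficients of $f$ needed by the algorithm is therefore singly exponential in $m$, $q$ and $\log H$. For a given operator it is of course better to compute the exponents, as is done in~\cite{BRS24}.

\medskip
\paragraph{\em Related works}
Theorem~\ref{theo:1} is proved along the lines of~\cite{BRS21} and of van Hoeij~\cite[\S9]{Ho97}, by means of the generalized Fuchs relation~\cite{BB85,Be88}. The history of this method, which goes back to Fabry, is told in~\cite{BRS24}. The gain comes from weighting each apparent singularity by the order of the Wronskian. This is a familiar device; see for instance~\cite[\S4.4]{BaBi15}.

Theorem~\ref{theo:2} requires a different approach. We reduce it, one place of $\K$ at a time, to a question about algebraic functions. For these we use the discriminant, as in the work of Dwork, Robba and van der Poorten on Eisenstein's theorem~\cite{DR79,DP92}. The reduction uses a lattice similar to Malgrange's canonical lattice~\cite{Ma96}. It also uses bases that are unitary on a circle, as in the Beurling--Lax theorem and the Iwasawa decomposition of loop groups~\cite[Chap.~8]{PS86}. We prove the versions that we need.

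\section{Proof of Theorem~\ref{theo:1}}

\subsection{Local exponents}\label{ssec:local}
Let $k$ be an algebraically closed field of characteristic $0$, and let $F$ be the field of Puiseux series in $t$ over $k$. Put $\theta=t\frac d{dt}$ and $\dot f=t\frac{df}{dt}$. The lowest term of $f\ne0$ is written $\lc(f)t^{\val f}$, and $\pol f:=\max(0,-\val f)$, with $\pol0=0$. The valuation of a vector or a matrix is the least valuation of its entries. The symbol $o(1)$ stands for anything of positive valuation.

For a non-zero operator $R=\sum_{j=0}^ma_j\theta^j\in F[\theta]$ of order $m$, we set
\[
\val R=\min_j\val a_j,\qquad \ind_R(X)=\sum_j\big([t^{\val R}]a_j\big)X^j.
\]
From $\theta t^c=t^c(\theta+c)$ we get
\begin{equation}\label{eq:mult}
\val(R_1R_2)=\val R_1+\val R_2,\qquad \ind_{R_1R_2}(X)=\ind_{R_1}(X+\val R_2)\ind_{R_2}(X).
\end{equation}
A \emph{polar part} is a finite, possibly empty, $k$-linear combination $\omega$ of negative rational powers of $t$. The map $R\mapsto R^\omega:=\sum a_j(\theta+\omega)^j$ is an automorphism of $F[\theta]$. We call $(\omega,e)$ an \emph{exponent pair} of $R$ if $e$ is a root of $\ind_{R^\omega}$, and we count it with the multiplicity of this root. The number $e$ is a \emph{generalized exponent} of $R$, and $\pol\omega$ is its \emph{slope}. By \eqref{eq:mult}, the pairs of a right factor of $R$ are among those of $R$.

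Every operator factors as $R=a_m(\theta-u_m)\cdots(\theta-u_1)$ with $u_i\in F$~\cite[Theorem~3.1]{PS03}. Write $u_i=\omega_i+c_i+o(1)$ with $\omega_i$ a polar part and $c_i\in k$. By \eqref{eq:mult}, $R$ has exactly $m$ pairs, namely the $(\omega_i,e_i)$ with $e_i=c_i+\sum_{j<i}\pol(\omega_i-\omega_j)$. Moreover,
\begin{align}
\val R^\omega&=\val a_m-\sum_i\pol(\omega-\omega_i),\label{eq:valtwist}\\
[t^0]\Big(-\frac{a_{m-1}}{a_m}\Big)&=\sum_ic_i=\sum_ie_i-\sum_{i<j}\pol(\omega_i-\omega_j).\label{eq:trace}
\end{align}
Renumber the pairs so that the slopes $s_i=\pol\omega_i$ satisfy $s_1\ge\dots\ge s_m$. Expanding the product gives
\begin{equation}\label{eq:newton}
\val a_{m-l}\ge\val a_m-(s_1+\dots+s_l)\qquad(0\le l\le m).
\end{equation}
The \emph{irregularity} of $R$ is $\irr R:=\sum_is_i=\val a_m-\val R$.

The \emph{ramification index} of $\omega$ is the least $p$ such that $\omega\in k[t^{-1/p}]$. It is also the number of conjugates of $\omega$ over $k((t))$. If $R\in k((t))[\theta]$, conjugation permutes the pairs of $R$. Hence their ramification indices are at most $m$, and the slopes in any set of pairs stable under conjugation add up to an integer.

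An operator $L\in\C(z)[\partial_z]$ gives an operator $L_\rho\in\C((t))[\theta]$ at every $\rho\in\C\cup\{\infty\}$, through the substitutions
\begin{equation}\label{eq:subst}
\begin{aligned}
t&=z-\rho,&\partial_z^j&=t^{-j}\theta(\theta-1)\cdots(\theta-j+1)&&(\rho\in\C),\\
t&=1/z,&\partial_z^j&=(-t)^j\theta(\theta+1)\cdots(\theta+j-1)&&(\rho=\infty).
\end{aligned}
\end{equation}
The pairs of $L$ at $\rho$ are those of $L_\rho$. A finite singularity is \emph{apparent} if $L$ has a basis of solutions in $\C[[t]]$ there. We write $\sigma(L)$ for the set of the other finite singularities, so that $\cS=\#\sigma(L)$.

\subsection{The degree of a factor}\label{ssec:degree}
Let $M=\partial_z^r+\sum_{j<r}c_j(z)\partial_z^j$ be a right factor of $L$, with least common denominator $B$. Let $(\omega_i(\rho),e_i(\rho))$ be its pairs at $\rho$, and set
\[
I_\rho=\sum_{i<j}\pol\big(\omega_i(\rho)-\omega_j(\rho)\big)\le\binom r2\cN,\qquad w_\rho=-\operatorname{Res}_\rho\big(c_{r-1}\,dz\big).
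\]
By \eqref{eq:trace} and \eqref{eq:subst}, $w_\rho=\sum_ie_i(\rho)-I_\rho\mp\binom r2$, with the minus sign for finite $\rho$ and the plus sign for $\rho=\infty$. The residue theorem now gives Fuchs' relation in the form
\begin{equation}\label{eq:fuchs}
\sum_{\rho\in\C\setminus\sigma(L)}w_\rho=(\cS-1)\binom r2+\sum_{\rho\in\sigma(L)\cup\{\infty\}}\Big(I_\rho-\sum_ie_i(\rho)\Big).
\end{equation}
The $e_i(\rho)$ are exponents of $L$. So the real part of \eqref{eq:fuchs} is at most
\begin{equation}\label{eq:wbound}
r(\cS+1)\cE+\binom r2\big((\cS+1)(\cN+1)-2\big).
\end{equation}

Let $\rho\in\C\setminus\sigma(L)$. The operator $M$ maps the $m$-dimensional space of solutions of $L$ in $\C[[t]]$ to solutions of the left factor, which has order $m-r$. Hence $M$ has a basis of solutions $y_1,\dots,y_r$ in $\C[[t]]$. Let $W_j$ be the minor of the matrix $(y_i^{(l)})_{1\le i\le r,\,0\le l\le r}$ obtained by deleting the column $l=j$. Then $c_j=\pm W_j/W_r$ and $W_r'/W_r=-c_{r-1}$. Therefore $\val W_r=w_\rho$, and
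\begin{equation}\label{eq:app}
\operatorname{ord}_\rho B=w_\rho-\min_{0\le j\le r}\val W_j\le w_\rho.
\end{equation}

At the remaining points we use \eqref{eq:newton} and \eqref{eq:subst}. They show that $c_{r-l}$ has a pole of order at most $l(\cN+1)$ at each $\rho\in\sigma(L)$, and degree at most $l(\cN-1)$ at $\infty$. Consequently
\begin{equation}\label{eq:total}
\deg_z(M)\le\sum_{\rho\in\C\setminus\sigma(L)}w_\rho+r(\cN+1)\cS+r\max(\cN-1,0).
\end{equation}
Together with \eqref{eq:wbound}, this proves Theorem~\ref{theo:1}.\qed

\medskip
The modulus was used only through the inequality $-\operatorname{Re}e\le\cE$. The same proof therefore works over any algebraically closed field $k$ of characteristic $0$, a case left aside in~\cite{BRS21} (compare~\cite[\S9]{Ho97}). It suffices to choose a $\Q$-linear map $\ell:k\to\mathbb R$ with $\ell(1)=1$, and to replace $\cE$ by the maximum of $-\ell(e)$ over the same exponents.

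\section{Proof of Theorem~\ref{theo:2}}

\subsection{Heights}\label{ssec:heights}
For a place $v$ of $\K$, let $|\cdot|_v$ extend the usual or the $\ell$-adic absolute value of $\Q$, and put $d_v=[\K_v:\Q_v]/[\K:\Q]$. We write
\[
\mean{f_v}:=\sum_{v\mid\infty}d_vf_v
\]
for the mean over the archimedean places. The means and heights below do not change when $\K$ is enlarged. So we may assume that $\K$ contains all the singular points, exponents and coefficients of polar parts that we meet.

We use the product formula in the following form. If $x\in\K^\times$ and $|x|_v\le N_v$ for all $v$, with $N_v=1$ for almost all $v$, then
\begin{equation}\label{eq:product}
\mean{\log(N_v/|x|_v)}\le\sum_vd_v\log N_v.
\end{equation}

For $R=\sum a_{j,l}t^l\theta^j\in\K[t,1/t][\theta]$, let $\|R\|_v$ be $\sum|a_{j,l}|_v$ if $v\mid\infty$, and $\max|a_{j,l}|_v$ otherwise. Put $h(R)=\sum_vd_v\log\|R\|_v\ge0$. Let $D\ge2$ be an integer. We say that $R$ has \emph{size at most $D$} if its order is at most $D$ and the exponents $l$ that occur lie in an interval of length $D$. Its irregularity, and hence each of its slopes, is then at most $D$.

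Theorem~\ref{theo:2} will follow from a local statement.

\begin{proposition}\label{prop:local}
Let $R\in\K[t,1/t][\theta]$ have order $m\ge1$, size at most $D$, and generalized exponents $e_1,\dots,e_m$. Then
\[
\mean{\log^+\max_i|e_i|_v}\le(27\irr R+1)\big(h(R)+(6m+7)\log D\big).
\]
\end{proposition}

One could compute the terms of the polar parts one after the other by Newton's method, but the height estimates would then multiply at each step. Instead, we construct in \S\ref{ssec:model} a commutative polynomial of small norm whose roots begin with $\omega_i+e_i$. This polynomial depends on the place. The lowest coefficient of its discriminant does not, and \S\ref{ssec:disc} applies the product formula to it. A truncation in \S\ref{ssec:trunc} then makes the bound linear in the irregularity.

\subsection{A commutative model}\label{ssec:model}
In this subsection $k$ is $\C$ or an algebraic closure of $\Q_\ell$, and $\|R\|$ is defined as above. For $\chi\in k[t,1/t][X]$, let $|\chi|$ be the maximum of $|\chi(t,X)|$ on $|t|=|X|=1$ in the complex case, and the largest absolute value of a coefficient in the $\ell$-adic case.

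\begin{lemma}\label{lem:model}
Let $R=\sum_{j=0}^Ja_j\theta^j\in k[t,1/t][\theta]$ have order $J\ge1$, size at most $D$, and pairs $(\omega_i,e_i)$. Let $\pi_i$ be the ramification index of $\omega_i$. There is a polynomial
\[
\chi=a_J\prod_{i=1}^J(X-\xi_i)\in k[t,1/t][X],\qquad \xi_i=\omega_i+e_i+o(1)\in F,
\]
such that $|\chi|\le D^{3J}\|R\|$ in the complex case, and $|\chi|\le|\pi_1\cdots\pi_J|^{-1}\|R\|$ in the $\ell$-adic case.
\end{lemma}

\begin{proof}
\emph{Step 1: a formal reduction.}
Let $\omega$ be one of the $\omega_i$, with ramification index $\pi$, and let $\mu_\omega=\deg\ind_{R^\omega}$. We use the factorization theorem for Newton polygons~\cite[Theorem~3.48]{PS03}: a monic operator factors uniquely along any splitting of its slopes into two disjoint sets. We apply it over $k((t^{1/\pi}))$ to separate the slope $0$ from the positive slopes. It shows that $R^\omega$ has a unique monic right factor $R_\omega$ of order $\mu_\omega$ and valuation $0$. By \eqref{eq:mult}, $\ind_{R_\omega}$ is proportional to $\ind_{R^\omega}$.

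Identify $F^J$ with the operators of order less than $J$, by means of the basis $1,\theta,\dots,\theta^{J-1}$. To $x\in F^J$ we attach the coefficients of the remainders of $x^\omega$ under right division by $R_\omega$, for all $\omega$. Since $\sum\mu_\omega=J$, this linear map is given by a square matrix $Y$. A non-zero $x$ in its kernel would have at least $J$ exponent pairs, which is impossible. So $Y$ is invertible. Its rows can be numbered so that row $i$ has entries in $k((t^{1/\pi_i}))$.

Left multiplication by $\theta$ modulo $R$ is the map $x\mapsto\dot x+Ax$. Here $A$ is the companion matrix with ones below the diagonal and last column $(-a_j/a_J)_{j<J}$. Under $Y$, this map becomes left multiplication by $\theta+\omega$ modulo $R_\omega$. Thus
\begin{equation}\label{eq:gauge}
YA=\dot Y+A_0Y,
\end{equation}
where $A_0$ is block diagonal with blocks $\omega I+C_\omega$, and $C_\omega$ is the companion matrix of $R_\omega$.

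Division by $R_\omega$ does not decrease valuations. Hence the column of $Y$ corresponding to $\theta^j$ has valuation at least $-jD$. By \eqref{eq:gauge}, the logarithmic derivative $\operatorname{tr}(\dot YY^{-1})$ of $\det Y$ equals $\operatorname{tr}A-\operatorname{tr}A_0$. Taking constant terms and using \eqref{eq:trace}, we find $\val\det Y=-\sum_{i<j}\pol(\omega_i-\omega_j)\le0$. The cofactor formula then gives
\begin{equation}\label{eq:spread}
\val Y\ge-\Lambda,\qquad\val Y^{-1}\ge-\Lambda,\qquad\text{where }\Lambda:=D\binom J2.
\end{equation}

\smallskip
\emph{Step 2: a basis adapted to the absolute value.}
In the complex case, call $G\in\mathrm{GL}_J(k[t,1/t])$ \emph{admissible} if $G(t)$ is unitary for $|t|=1$. In the $\ell$-adic case, call it admissible if all the coefficients of $G$ and $G^{-1}$ have absolute value at most $1$. Admissible matrices form a group, which contains the matrices $\diag(t^{n_1},\dots,t^{n_J})$ with $n_i\in\Z$. Every non-zero constant vector is proportional to the first column of a constant admissible matrix of the same size.

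Let $p$ be a common multiple of the $\pi_i$, and put $\nu(x)=\val(Yx)$ for $x\in k((t^{1/p}))^J$. By uniqueness, conjugation over $k((t))$ permutes the $R_\omega$. So $\nu$ is invariant under conjugation. For an admissible $G$ with columns $g_i$, set
\[
\gamma_i=\nu(g_i),\qquad\Gamma=\diag(\gamma_1,\dots,\gamma_J),\qquad U=YGt^{-\Gamma}.
\]
Then $\val U\ge0$, and $\val\det U$ is a non-negative element of $\frac1p\Z$. Choose $G$ so that $\val\det U$ is minimal. We claim that $\val\det U=0$.

If not, there is a non-zero $c\in k^J$ with $\nu(\sum c_it^{-\gamma_i}g_i)>0$. Any $k$-linear combination of conjugates of this vector also has $\nu>0$. We may therefore assume that the $\gamma_i$ with $c_i\ne0$ are congruent modulo $\Z$. Multiplying columns of $G$ by powers of $t$ does not change $U$, so we may assume that these $\gamma_i$ have a common value $\gamma$. Now multiply the block formed by these columns on the right by a constant admissible matrix whose first column is proportional to $(c_i)_{c_i\ne0}$. The new columns have $\nu\ge\gamma$, the first has $\nu>\gamma$, and $\val\det G$ is unchanged. So $\val\det U$ has decreased, a contradiction.

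It follows that $\val U^{-1}\ge0$, and hence $\dot UU^{-1}=o(1)$. Also, some term in the expansion of $\det U$ has valuation $0$. After permuting the columns of $G$, we thus have $\pi_i\gamma_i\in\Z$ for all $i$.

\smallskip
\emph{Step 3: the polynomial and its roots.}
Put $\widetilde G=Gt^{-\Gamma}=Y^{-1}U$ and
\[
Z=\dot{\widetilde G}\,\widetilde G^{-1}=\dot GG^{-1}-G\Gamma G^{-1},\qquad\chi=a_J\det(XI-A-Z).
\]
The entries of $Z$ are Laurent polynomials in $t$, and only the last column of $A$ has the denominator $a_J$. So $\chi\in k[t,1/t][X]$. By \eqref{eq:gauge},
\[
Y(A+Z)Y^{-1}=A_0+\dot UU^{-1}=A_0+o(1).
\]
Fix $\omega$. In the matrix $(X+\omega)I-A_0-o(1)$, divide the rows of each block $\omega'\ne\omega$ by $\omega-\omega'$. These rows become rows of the identity matrix, up to $o(1)$. So $\chi(t,X+\omega)$ is a multiple, by an element of $F^\times$, of $\ind_{R_\omega}(X)+o(1)$. It therefore has exactly $\mu_\omega$ roots of non-negative valuation, and their constant terms are the roots of $\ind_{R_\omega}$. This accounts for all $J$ roots of $\chi$.

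\smallskip
\emph{Step 4: the norm.}
In the complex case, $\widetilde G$ is a Laurent polynomial in $t^{1/p}$ which is unitary on the unit circle. Its inverse is thus obtained by transposing, conjugating the coefficients and changing $t$ into $1/t$. By \eqref{eq:spread}, both $\widetilde G=Y^{-1}U$ and $\widetilde G^{-1}=U^{-1}Y$ have valuation at least $-\Lambda$. Hence all the exponents of $t$ in $\widetilde G$ lie in $[-\Lambda,\Lambda]$. Apply Bernstein's inequality to the trigonometric sums $x\mapsto b^*\widetilde G(e^{ix})a$, where $a$ and $b$ are unit vectors. It shows that $Z$ has operator norm at most $\Lambda$ on $|t|=1$.

For $|t|=|X|=1$, each of the first $J-1$ columns of $XI-A-Z$ has Euclidean norm at most $2+\Lambda$. The last one, multiplied by $a_J$, has norm at most $(1+\Lambda)\|R\|$. Since $2+\Lambda\le D^3$, Hadamard's inequality gives $|\chi|\le D^{3J}\|R\|$.

In the $\ell$-adic case, $|\cdot|$ extends to an ultrametric absolute value on $k(t,X)$. We have
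\[
\chi=a_J\det\big(\Gamma+XI-G^{-1}AG-G^{-1}\dot G\big)=a_J\det(\Gamma+Z_0+Z_1),
\]
where $Z_1$ comes from the last column of $A$. The entries of $Z_0$ have absolute value at most $1$. The matrix $Z_1$ has rank at most $1$, and its entries have absolute value at most $\|R\|/|a_J|$, a number which is at least $1$. When the determinant is expanded by columns, each non-zero term uses at most one column of $Z_1$. Hence
\[
|\chi|\le\|R\|\prod_i\max(1,|\gamma_i|)\le|\pi_1\cdots\pi_J|^{-1}\|R\|.\qedhere
\]
\end{proof}

\subsection{Exponents of bounded slope}\label{ssec:disc}

\begin{lemma}\label{lem:slope}
Let $R\in\K[t,1/t][\theta]$ have order $J\ge1$, size at most $D$, and pairs $(\omega_i,e_i)$ of slopes $s_i$. Let $\beta>0$ be a rational number such that $s_i\le\beta$ for some $i$. Then
\[
\mean{\log^+\max_{s_i\le\beta}|e_i|_v}\le(2J\beta+1)\big(h(R)+(6J+4)\log D\big).
\]
\end{lemma}

\begin{proof}
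\emph{Step 1: distinct pairs.}
Assume first that the pairs are distinct. For each place $v$, Lemma~\ref{lem:model} provides a polynomial $\chi_v$ over an algebraic closure of $\K_v$, and a bound $|\chi_v|\le N_v$. Since $\pi_i\le J\le D$, we have
\[
h_1:=\sum_vd_v\log N_v\le h(R)+4J\log D.
\]
Let $I=\{j:s_j>\beta\}$, and define two elements of $\K^\times$ by
\[
\Delta=\lc(a_J)^{2J-1}\prod_{i<j}\lc(\omega_i+e_i-\omega_j-e_j)^2,\qquad\lambda=\lc(a_J)\prod_{j\in I}\lc(\omega_j).
\]
Fix $v$, and let $\xi_j$ be the roots of $\chi_v$.

The lowest coefficient of the Laurent polynomial
\[
\delta(t)=a_J\disc_X(\chi_v)=a_J^{2J-1}\prod_{i<j}(\xi_i-\xi_j)^2
\]
is $\Delta$. If $v$ is finite, it follows that $|\Delta|_v\le N_v^{2J-1}$. If $v$ is archimedean, we use Mahler's inequality~\cite{Mah64}: a polynomial $P$ of degree $J$ and Mahler measure $\mathrm M(P)$ has $|\disc P|\le J^J\mathrm M(P)^{2J-2}$. As $\mathrm M(P)\le\max_{|X|=1}|P(X)|$, this gives $|\delta(t)|\le J^JN_v^{2J-1}$ on $|t|=1$. By Jensen's formula, $\delta$ has no zero in the punctured disc
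\[
0<|t|<\tau_v:=\frac{|\Delta|_v}{J^JN_v^{2J-1}}\le1.
\]
From \eqref{eq:product} we obtain
\begin{equation}\label{eq:tau}
\mean{\log(1/\tau_v)}\le J\log J+(2J-1)h_1.
\end{equation}

Next consider
\[
\Psi(t,X)=t^{-\val a_J}a_J\prod_{j\in I}\big(t^{s_j-\beta}X-t^{s_j}\xi_j\big)\prod_{j\notin I}\big(X-t^\beta\xi_j\big).
\]
This is $\chi_v(t,t^{-\beta}X)$ times a rational power of $t$, and it involves no negative power of $t$. So it is a polynomial in $X$ and in a root of $t$, with the same coefficients as $\chi_v$. The leading coefficient of $\Psi(0,X)$ is $\pm\lambda$. Hence $|\lambda|_v\le N_v$ for every $v$, and \eqref{eq:product} gives
\begin{equation}\label{eq:lambda}
\mean{\log(N_v/|\lambda|_v)}\le h_1.
\end{equation}

Let $v$ be archimedean. Since $\delta$ does not vanish on $0<|t|<\tau_v$, the $\xi_j$ are holomorphic functions of a root of $t$ there, and their Puiseux series converge. The set of the $\xi_j$ with $j\in I$ is stable under conjugation. So the function
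\[
g(t)=t^{-\val a_J}a_J\prod_{j\in I}t^{s_j}\xi_j
\]
is single-valued and holomorphic on $|t|<\tau_v$, with $g(0)=\lambda$. By the maximum principle, $|\Psi(t,X)|\le N_v$ for $|t|\le1$ and $|X|=1$. The Mahler measure of $\Psi(t,\cdot)$ is therefore at most $N_v$, and for $i\notin I$ we deduce that
\begin{equation}\label{eq:g}
|g(t)|\max\big(1,|t^\beta\xi_i(t)|\big)\le N_v\qquad(0<|t|<\tau_v).
\end{equation}
In particular $|g-\lambda|\le2N_v$, and Schwarz's lemma gives $|g(t)-\lambda|\le2N_v|t|/\tau_v$. On the circle $|t|=\tau_v|\lambda|_v/(4N_v)$ we thus have $|g|\ge|\lambda|_v/2$. The constant term $e_i$ of $\xi_i$ is the mean value of $\xi_i$ over a finite cover of this circle. By \eqref{eq:g},
\[
\max(1,|e_i|_v)\le\frac{2N_v}{|\lambda|_v}\Big(\frac{4N_v}{\tau_v|\lambda|_v}\Big)^\beta\qquad(i\notin I).
\]
With \eqref{eq:tau} and \eqref{eq:lambda}, this yields
\begin{equation}\label{eq:distinct}
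\mean{\log^+\max_{s_i\le\beta}|e_i|_v}\le(2J\beta+1)\big(h(R)+4J\log D\big)+\beta\log(4J^J)+\log2.
\end{equation}

\smallskip
\emph{Step 2: repeated pairs.}
Let $T_\varepsilon=\exp(\varepsilon\,d^2/dX^2)$, acting on polynomials in $X$. If $P$ is monic of degree $\mu$, then $\disc(T_\varepsilon P)$ is a polynomial in $\varepsilon$ of degree exactly $\binom\mu2$. Indeed, by weighted homogeneity the degree is no larger, and the coefficient of $\varepsilon^{\binom\mu2}$ is $\disc(T_1X^\mu)$. This is non-zero because $T_1X^\mu$ is a rescaled Hermite polynomial. We can therefore choose an integer $\varepsilon$ with $0\le\varepsilon\le\binom J2$ such that all the polynomials $T_\varepsilon\ind_{R^{\omega_i}}$ have simple roots.

Let $T_\varepsilon$ act on operators $\sum a_j\theta^j$ through the powers of $\theta$. The map $d/d\theta$ is a derivation of $F[\theta]$ that commutes with $R\mapsto R^\omega$. Hence $R':=T_\varepsilon R$ satisfies $\ind_{(R')^\omega}=T_\varepsilon\ind_{R^\omega}$ for all $\omega$. So $R'$ has the same polar parts as $R$, its pairs are distinct, and its size is at most $D$. For $j\le J$, the coefficients of $T_\varepsilon X^j$ are non-negative integers whose sum is at most
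\[
\sum_l\binom J{2l}(J\varepsilon)^l\le\big(1+\sqrt{J\varepsilon}\big)^J\le J^{2J}.
\]
Thus $h(R')\le h(R)+2J\log D$.

It remains to compare the exponents of $R$ and $R'$. Let $P\in\C[X]$ have degree at most $J$, and suppose that the roots of $Q=T_\varepsilon P$ have modulus at most $\varrho$. For $|x|\ge\varrho+J^2$ we have $|Q^{(l)}(x)/Q(x)|\le J^{-l}$. Since $P=T_{-\varepsilon}Q$, it follows that
\[
|P(x)/Q(x)-1|\le e^{\varepsilon/J^2}-1\le e^{1/2}-1<1.
\]
So the roots of $P$ have modulus at most $\varrho+J^2$. Applying \eqref{eq:distinct} to $R'$, we bound the mean in the lemma by
\[
(2J\beta+1)\big(h(R)+6J\log D\big)+\beta\log(4J^J)+\log(2+2J^2).
\]
The last two terms add up to at most $(3J\beta+4)\log D\le4(2J\beta+1)\log D$.
\end{proof}

\subsection{Truncation}\label{ssec:trunc}
Applied to $R$ itself, Lemma~\ref{lem:slope} would give a bound involving the product of the order and the largest slope. To prove Proposition~\ref{prop:local}, we show that the exponents of a given slope depend on only a few coefficients of $R$.

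Number the slopes so that $s_1\ge\dots\ge s_m$. For $\beta\in2^{\Z}$, let
\[
n_\beta=\#\{i:\beta/2<s_i\le\beta\},\qquad J_\beta=n_{2\beta}+4n_\beta+n_{\beta/2}.
\]
Fix $\beta$ with $n_\beta\ge1$, and put
\[
l_1=\max\big(0,\#\{i:s_i>2\beta\}-n_\beta\big),\qquad l_2=\min\big(m,\#\{i:s_i>\beta/4\}+2n_\beta\big).
\]
Then $l_2-l_1\le J_\beta$. Define $\widetilde R=\sum_{l=l_1}^{l_2}a_{m-l}\theta^{l_2-l}$.

Let $(\omega,e)$ be a pair of $R$ whose slope $s$ lies in $(\beta/2,\beta]$, and set $V=\val a_m-\sum_i\max(s,s_i)$. We have $\pol(\omega-\omega_i)=\max(s,s_i)$ unless $s_i=s$, which happens for at most $n_\beta$ indices. So \eqref{eq:valtwist} gives
\[
\val R^\omega\le V+sn_\beta.
\]
On the other hand, by \eqref{eq:newton},
\[
\val\big(a_{m-l}(\theta+\omega)^{m-l}\big)\ge V+\sum_{i\le l}\max(s-s_i,0)+\sum_{i>l}\max(s_i-s,0).
\]
If $l<l_1$, the second sum has more than $n_\beta$ terms larger than $s$. If $l>l_2$, the first sum has more than $2n_\beta$ terms larger than $s/2$. In both cases the valuation exceeds $\val R^\omega$. Hence $R^\omega$ and $(\widetilde R\,\theta^{m-l_2})^\omega$ have the same indicial polynomial. By \eqref{eq:mult}, $(\omega,e-s(m-l_2))$ is then a pair of $\widetilde R$.

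The operator $\widetilde R$ has order between $1$ and $\min(m,J_\beta)$ and size at most $D$, and $h(\widetilde R)\le h(R)$. The shift $s(m-l_2)$ lies in $[0,D^2]$, and $1+D^2\le D^3$. Lemma~\ref{lem:slope} applied to $\widetilde R$ therefore gives
\begin{equation}\label{eq:dyadic}
\mean{\log^+\max_{\beta/2<s_i\le\beta}|e_i|_v}\le(2J_\beta\beta+1)\big(h(R)+(6m+7)\log D\big).
\end{equation}
Now
\[
\sum_\beta J_\beta\beta=\Big(\frac12+4+2\Big)\sum_\beta n_\beta\beta\le13\irr R.
\]
Moreover, at most $\irr R$ values of $\beta$ have $n_\beta\ge1$, because for each of them the slopes in $(\beta/2,\beta]$ add up to a positive integer. The factors $2J_\beta\beta+1$ in \eqref{eq:dyadic} thus have sum at most $27\irr R$.

Finally, the exponents of slope $0$ are the roots of $\ind_R$. The leading coefficient $c$ of this polynomial is a coefficient of $R$, and the roots have modulus at most $\|R\|_v/|c|_v$ for $v\mid\infty$. By \eqref{eq:product}, their contribution is at most $h(R)$. Adding all the contributions proves Proposition~\ref{prop:local}.\qed

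\subsection{End of the proof}\label{ssec:end}
Put $D=m+q$. By \eqref{eq:subst}, each $L_\rho$ lies in $\K[t,1/t][\theta]$ and has size at most $D$. In particular $\iota\le D$ and $\cN\le D$. Let $h(\rho)$ be the logarithmic Weil height of $\rho$, with $h(\infty)=0$. The absolute values of the coefficients of $\theta(\theta\pm1)\cdots(\theta\pm(j-1))$ add up to $j!$. We also have $\sum_{j\le m}j!\le2\,m!$ and $\sum_{l\le q}(1+|\rho|)^l\le2^{q+1}\max(1,|\rho|)^q$. It follows that
\[
h(L_\rho)\le\log H+q\,h(\rho)+\log(2^{q+2}m!)\le\log H+q\,h(\rho)+(D+1)\log D.
\]
Since $(D+1)+(6m+7)\le11D$, Proposition~\ref{prop:local} shows that the exponents $e_i(\rho)$ of $L$ at $\rho$ satisfy
\begin{equation}\label{eq:atrho}
\mean{\log^+\max_i|e_i(\rho)|_v}\le(27\irr L_\rho+1)\big(\log H_*+q\,h(\rho)\big).
\end{equation}

Let $\rho$ be a root of $p_m$ of multiplicity $m_\rho\ge1$. The leading coefficient of $L_\rho$ has valuation $m_\rho-m$, and $\val L_\rho\ge1-m$. So $\irr L_\rho\le m_\rho-1$, and the first factor in \eqref{eq:atrho} is at most $27m_\rho$. We have $\sum m_\rho\le q$. Gauss's lemma and Landau's inequality~\cite[\S1.6]{BG06} give
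\[
\sum_\rho m_\rho h(\rho)\le\log H+\tfrac12\log(q+1)\le\log H_*.
\]
Summing \eqref{eq:atrho} over $\infty$ and the roots of $p_m$, we obtain
\[
\frac1\kappa\sum_\varphi\log^+E(L^\varphi)\le(27\iota+1+27q+27q)\log H_*=\eta\log H_*.
\]
This is assertion (i).

By (i), some embedding $\varphi$ satisfies $E(L^\varphi)\le H_*^\eta$. Extend it to an automorphism of $\C$. Then $M^\varphi$ is a monic right factor of $L^\varphi$, with the same degree as $M$. Each of $r$, $\cS+1$ and $\cN$ is at most $D$, so Theorem~\ref{theo:1} gives
\[
\deg_z(M)\le D^2H_*^\eta+D^2(D+1)+D^2+\tfrac12D^3(D+1)\le D^6H_*^\eta\le H_*^{\eta+1}.
\]
As $\eta+1\le27m+81q+2\le81D$, the proof of Theorem~\ref{theo:2} is complete.\qed

\medskip
Theorem~\ref{theo:1} does not involve the apparent singularities of $L$, so these may be left out of the sum when only the degree is wanted. In the case of $E$-functions described in the introduction, there remain $\rho=0$, of irregularity $0$, and $\rho=\infty$, of irregularity at most $m$. One may then replace $\eta$ by $27m+2$ in the degree bound.

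\section{Proof of Theorem~\ref{theo:3}}

\subsection{Equality in Theorem~\ref{theo:1}}
Choose a set $\Sigma\subset\C$ of $\cS$ points, and put $B_0=\prod_{\rho\in\Sigma}(z-\rho)$ and $d=(\cS+1)\cE\ge r$. Define a function $\psi$ and an $r\times r$ matrix $T$ as follows.
\begin{itemize}
\item If $\cN\ge1$, let $\psi=z^{\cN}+\sum_{\rho\in\Sigma}(z-\rho)^{-\cN}$ and $T=\diag(1,\dots,r)$.
\item If $\cN=0$, so that $\cS\ge1$, let $\psi=\log B_0$, and let $T$ be the nilpotent matrix with ones just below the diagonal.
\end{itemize}
For a vector $P\in\C[z]^r$ of degree at most $d$, consider $y=B_0^{-\cE}\exp(\psi T)P$. Then
\[
y^{(j)}=B_0^{-\cE}\exp(\psi T)\nabla^jP,\qquad\nabla=\partial_z+\psi'T-\cE B_0'/B_0.
\]
The $r\times(r+1)$ matrix $\Omega=(P,\nabla P,\dots,\nabla^rP)$ has rational entries, with no finite pole outside~$\Sigma$.

Since $d\ge r$, the linear map $P\mapsto\Omega(z_0)$ is onto for each $z_0\in\C\setminus\Sigma$. The matrices of rank less than $r$ have codimension $2$, while $z_0$ moves in dimension $1$. Hence, for generic $P$, the matrix $\Omega(z_0)$ has rank $r$ for \emph{every} $z_0\in\C\setminus\Sigma$. We fix such a $P$. We may also assume that the first $r$ columns of $\Omega$ are independent over $\C(z)$, and that the components of $P$ have degree $d$ and no zero in $\Sigma$.

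The relation between the columns of $\Omega$ defines a monic operator $M\in\C(z)[\partial_z]$ of order $r$. The components $y_1,\dots,y_r$ of $y$ form a basis of its solutions. By the rank condition, \eqref{eq:app} is an equality at every $\rho\in\C\setminus\Sigma$.

We now determine the pairs of $M$ at $\rho\in\Sigma\cup\{\infty\}$. If $\cN\ge1$, then $\dot y_j/y_j=-j\cN t^{-\cN}-\cE+o(1)$. So the pairs are the $(-j\cN t^{-\cN},-\cE)$ for $1\le j\le r$. If $\cN=0$, then
\[
y_r=t^{-\cE}\big(Q(\log t)+\text{terms with positive powers of }t\big),
\]
where $Q$ is a polynomial of degree $r-1$. Substituting in $M$ shows that $(X+\cE)^r$ divides $\ind_{M_\rho}$. So all the pairs are equal to $(0,-\cE)$. In both cases, $e_j(\rho)=-\cE$ for all $j$, and $I_\rho=\binom r2\cN$.

The coefficient of $\theta^0$ in $M_\rho$ is $c_0$, and its valuation is that of the leading coefficient minus $r\cN$. This follows from \eqref{eq:valtwist} and \eqref{eq:newton} if $\cN\ge1$, and from $\ind_{M_\rho}(0)\ne0$ if $\cN=0$. Thus $c_0$ has a pole of order $r(\cN+1)$ at each point of $\Sigma$, and degree $r(\cN-1)$ at $\infty$.

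Let $L$ be the least common left multiple of $M$ and $\partial_z$, with denominators cleared. It has order $r+1$, since $c_0\ne0$. At each point of $\Sigma\cup\{\infty\}$, its pairs are those of $M$ together with $(0,0)$. At every other point it has a basis of holomorphic solutions. Hence $\sigma(L)=\Sigma$, and $L$ has the prescribed parameters. The sum \eqref{eq:fuchs} equals \eqref{eq:wbound}, and \eqref{eq:total} is an equality. This proves~(i).

\subsection{Lower bounds in terms of the height}
Let $L=H\partial_z^m-z\partial_z+Hz$ and $n=H^{m+1}$. The operator
\[
e^{-Hz}Le^{Hz}=H(\partial_z+H)^m-z\partial_z
\]
maps $z^l$ to $(n-l)z^l$ plus terms of lower degree. It therefore annihilates a polynomial $P$ of degree exactly $n$. So $M=\partial_z-H-P'/P$ is a right factor of $L$. Its exponent at $\infty$ is $-n$, whence $E(L)\ge n$. Every finite point is ordinary for $L$, so the zeros of $P$ have multiplicity at most $m-1$. The denominator of $M$ thus has degree at least $n/(m-1)$. This proves (ii).

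Finally, the indicial polynomial of $(z-H)\partial_z^m-Hz^q\partial_z^{m-1}$ at $z=H$ is
\[
X(X-1)\cdots(X-m+2)\,\big(X-m+1-H^{q+1}\big),
\]
which proves (iii).\qed

\end{document}
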